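\documentclass[pra,twocolumn,amsmath,amssymb]{revtex4-2}
\newcommand{\bk}{\mathbf k}
\newcommand{\bK}{\mathbf K}
\newcommand{\bq}{\mathbf q}
\newcommand{\bR}{\mathbf R}

\begin{document}

\title{Exactly flat Chern bands and topological photon pairs in 2D waveguide QED networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that quantum emitters coupled to a two-dimensional network of uniform waveguides can form a band that is exactly flat, energetically isolated and spanned by compact localized states, while carrying any prescribed Chern number $\nu$. The construction uses $2\nu+1$ emitters per unit cell, and we prove that no square network with Bragg spacing can use fewer. In an open array of $L\times L$ cells, exactly $(L-\nu)^2$ single-excitation states are perfectly dark. For $\nu=1$ we solve the two-excitation problem in the softcore limit and find that bound photon pairs form bands with Chern numbers $\pm2$, in a window of nonlinearities that we determine analytically. In the two-level atom limit, exact dark states persist up to a finite filling. We also show that, in the previously studied Lieb network, the inverse pair mass and the integrated quantum metric both diverge logarithmically.
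\end{abstract}

\maketitle

\section{Introduction}

In a flat band, destructive interference traps single particles in compact localized states (CLS), and any motion is left to interactions~\cite{Leykam}. Flat bands with a nonzero Chern number are of special interest as lattice analogs of Landau levels~\cite{Bergholtz}, but they face an obstruction. With finite-range hopping, an isolated and exactly flat band has zero Chern number~\cite{Chen,Dubail}. One way out is to accept a small dispersion~\cite{Sun}. Another is to keep the band exactly flat and let it touch a dispersive one, as in the chiral tensor network states of Refs.~\cite{Wahl,Dubail} and in the critical topological flat bands recently classified by Li \emph{et al.}~\cite{Li}. A third is to prescribe infinitely many hopping amplitudes with a specific profile, either Gaussian~\cite{Kapit} or given by the band projector itself~\cite{Wahl}. Flattening the bands of Ref.~\cite{Wahl} in this way gives a gapped Chern band with CLS, at the cost of algebraically decaying hoppings that must be set individually.

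Waveguide QED supplies couplings of infinite range without such engineering, since all emitters on one guide exchange photons with the same strength~\cite{Sheremet}. Emitter arrays coupled to photonic crystals were predicted to have almost flat Chern bands~\cite{Perczel}, and dark flat bands were found in chiral waveguide grids~\cite{Marques}. Te\v{c}er, Calaj\'o and Di Liberto~\cite{Tecer} then showed that a Lieb lattice of emitters on a waveguide network has an isolated flat band with perfectly dark CLS, in which a weak nonlinearity creates mobile photon pairs. That band is time-reversal symmetric and has no net Berry flux. Their work leaves open what long-range couplings imply for topological bands and topological bound states, and how the pair mass is related to the quantum metric.

In this work we address these questions analytically, within the same Born-Markov description. For every integer $\nu\ge1$ we construct a network with an exactly flat, gapped band of Chern number $\nu$, spanned by dark CLS. It needs only uniform waveguides and couplings inside the unit cell. We prove that a network with $n$ emitters per cell obeys $|\mathcal C|\le (n-1)/2$, which our construction saturates. We then show that the bound pairs of the $\nu=1$ band can themselves form Chern bands.

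Section~\ref{sec:model} defines the networks. Section~\ref{sec:flat} gives the spectrum, the dark states, the quantum geometry and the bound on the Chern number. Section~\ref{sec:int} treats the softcore and hardcore regimes, and Sec.~\ref{sec:concl} discusses implementation and limitations. The longer proofs are in the appendices.

\section{Model}\label{sec:model}

\subsection{Waveguide QED Hamiltonian}

Each emitter is a bosonic mode $\hat b_i$ with on-site nonlinearity $U_i$. It couples to a bidirectional guide at position $s_i$, with amplitude $\sqrt\gamma\,\eta_i$. We allow $\eta_i$ to be complex, and both $s_i$ and $\eta_i$ may depend on the guide. In the Born-Markov approximation and in the rotating frame, a sector of fixed excitation number evolves under~\cite{Sheremet,Tecer}
\begin{align}\label{eq:Heff}
\hat H_{\rm eff}={}&-i\frac{\gamma}{2}\sum_{\rm guides}\sum_{i,j}\eta_i^*\eta_j\,e^{ik_0|s_i-s_j|}\,\hat b_i^\dagger\hat b_j\nonumber\\
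&+\hat H_{\rm dir}+\sum_i\frac{U_i}{2}\hat b_i^\dagger\hat b_i^\dagger\hat b_i\hat b_i .
\end{align}
Here $k_0$ is the resonant wavevector, and $\hat H_{\rm dir}$ contains Hermitian hoppings and detunings inside each unit cell.

We consider $L\times L$ identical cells $\bR=(x,y)$, with $n$ emitters per cell. Every guide runs along one row or one column, and the propagation phase per cell satisfies the Bragg condition $k_0d=\pi$. We call any such system a \emph{Bragg network}. The Lieb network of Ref.~\cite{Tecer} is an example with $n=3$. Momenta are measured in units of $1/d$.

On a horizontal guide, emitter $\alpha$ of cell $x$ sits at $xd+s_\alpha$ with $0\le s_\alpha<d$. For $x\ne x'$,
\[
\sin k_0|(x'-x)d+s_\beta-s_\alpha|=-i\,\mathsf T_{xx'}\sin k_0(s_\beta-s_\alpha),
\]
where we introduced the Hermitian matrix
\begin{equation}\label{eq:T}
\mathsf T_{xx'}=i\,{\rm sgn}(x'-x)\,(-1)^{x'-x},\qquad \mathsf T_{xx}=0 .
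\end{equation}
Direct substitution gives, for any $L$,
\begin{equation}\label{eq:dimer}
\mathsf T\,(|x\rangle+|x+1\rangle)=i\,(|x+1\rangle-|x\rangle),
\end{equation}
so that in momentum space $\mathsf T$ multiplies by $\tan(k/2)$. The Bloch Hamiltonian of every Bragg network is therefore
\begin{equation}\label{eq:pencil}
\mathcal H(\bk)=h_0+h_xt_x+h_yt_y,\qquad t_j=\tan\frac{k_j}{2},
\end{equation}
with constant Hermitian $n\times n$ matrices $h_0,h_x,h_y$. Stacey used this tangent dispersion to avoid fermion doubling~\cite{Stacey,Beenakker}. We will exploit the same feature: $(t_x,t_y)$ covers the plane exactly once as $\bk$ covers the interior of the Brillouin zone.

\subsection{Two-dimensional waveguide QED network}

Fix $\nu\ge1$ and place emitters $A_0,\dots,A_\nu$ and $B_1,\dots,B_\nu$ in each cell. There are $\nu$ independent square grids of waveguides. Grid $j$ couples only to $B_j$ and $A_{j-1}$, and in each cell both of its guides pass $B_j$ first and $A_{j-1}$ a quarter wavelength later. We take $\eta=1$ for $B_j$. For $A_{j-1}$ we take $\eta=i$ on the horizontal guide and $\eta=-1$ on the vertical one. This relative phase of $\pi/2$ breaks time-reversal symmetry. The direct couplings are
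\begin{equation}\label{eq:dir}
\hat H_{\rm dir}=\sum_{\bR,j}\hat b^\dagger_{\bR,B_j}\Big[J\,\hat b_{\bR,A_j}+\frac{\gamma}{2}(1-i)\,\hat b_{\bR,A_{j-1}}\Big]+{\rm H.c.},
\end{equation}
with $J>0$. The second term cancels the exchange $\gamma(i-1)/2$ that the guides mediate inside a cell. For $\nu=1$ the system consists of three emitters per cell and a single grid.

With $\mu=2J/\gamma$, the single-excitation Hamiltonian of the open array is
\begin{align}\label{eq:H1}
H^{(1)}={}&\frac{\gamma}{2}\sum_{j=1}^{\nu}\Big[|B_j\rangle\langle A_{j-1}|\,\mathsf W+\mu\,|B_j\rangle\langle A_j|+{\rm H.c.}\Big]\nonumber\\
&-\frac{i\gamma}{2}\sum_{\alpha\ne A_\nu}|\alpha\rangle\langle\alpha|\,(\Pi_x+\Pi_y).
\end{align}
Here $\mathsf W=\mathsf T_x+i\mathsf T_y$ and $\Pi_{xx'}=(-1)^{x-x'}$, and the subscripts indicate action along rows or columns. The loss term involves only the lines $k_x=\pi$ and $k_y=\pi$. It drops out as $L\to\infty$, in the sense made precise in App.~\ref{app:dark}.

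\section{Flat Chern band and compact localized states}\label{sec:flat}

\subsection{Single particle dispersion}

In the basis $(B_1,\dots,B_\nu,A_0,\dots,A_\nu)$ the Bloch Hamiltonian is
\begin{equation}\label{eq:bloch}
\mathcal H=\frac{\gamma}{2}\begin{pmatrix}0&Q\\Q^\dagger&0\end{pmatrix},\qquad
Q=\begin{pmatrix}w&\mu&&\\&\ddots&\ddots&\\&&w&\mu\end{pmatrix},
\end{equation}
where $w=t_x+it_y$ and $Q$ has size $\nu\times(\nu+1)$. The imbalance between the two sublattices forces a band at zero energy~\cite{Ramachandran}. It has no weight on the $B$ emitters, and its amplitudes on $A_0,\dots,A_\nu$ are
\begin{equation}\label{eq:v}
v(\bk)=(1,\xi,\dots,\xi^\nu)^T,\qquad \xi=-w/\mu .
\end{equation}
A similar chain, with $w$ replaced by $k_x+ik_y$, appears in the continuum theory of rhombohedral graphene~\cite{Min}.

The matrix $QQ^\dagger$ is tridiagonal, with diagonal entries $|w|^2+\mu^2$ and off-diagonal entries of modulus $\mu|w|$. The remaining $2\nu$ bands are thus
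\begin{equation}\label{eq:bands}
\epsilon_{\pm,l}=\pm\frac{\gamma}{2}\sqrt{(|w|+\mu\cos\theta_l)^2+\mu^2\sin^2\theta_l},
\end{equation}
with $\theta_l=\pi l/(\nu+1)$ and $l=1,\dots,\nu$. Minimizing over $w$ and $l$, we find that the flat band is isolated by the gap
\begin{equation}\label{eq:gap}
\Delta=J\sin\frac{\pi}{\nu+1}.
\end{equation}
Since $\mathsf T_x$ and $\mathsf T_y$ are commuting Hermitian matrices, Eq.~\eqref{eq:bands} also holds for the Hermitian part of $H^{(1)}$ at any finite $L$, with $t_x,t_y$ running over their eigenvalues. That part has $L^2$ zero modes and no other level in $(-\Delta,\Delta)$.

\subsection{Compact localized states}

We represent amplitudes on the array by polynomials $\psi_\alpha=\sum_{x,y=0}^{L-1}\psi_{\alpha,xy}\,z_x^xz_y^y$, with $z_j=e^{-ik_j}$. Then $t_j=i(z_j-1)/(z_j+1)$ and $w=N/D$, where
\begin{align}\label{eq:ND}
D&=(1+z_x)(1+z_y),\nonumber\\
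N&=(1-i)(1+iz_x-z_xz_y-iz_y).
\end{align}
Clearing the denominators in Eq.~\eqref{eq:v} gives the state
\begin{equation}\label{eq:CLS}
\chi_{A_j}=(\mu D)^{\nu-j}(-N)^j,\qquad \chi_{B_j}=0,
\end{equation}
which occupies a block of $(\nu+1)\times(\nu+1)$ cells. For $\nu=1$ it is created by
\begin{equation}\label{eq:CLS1}
\hat\chi^\dagger\propto\sum_{l=0}^{3}\Big[\mu\,\hat b^\dagger_{\bR_l,A_0}-(1-i)\,i^{\,l}\,\hat b^\dagger_{\bR_l,A_1}\Big],
\end{equation}
where $\bR_0,\dots,\bR_3$ go counterclockwise around a plaquette, starting from its lower left corner. The $A_0$ component does not radiate, because neighboring cells are half a wavelength apart. The field it traps would drive the four $B_1$ emitters, and the vortex on $A_1$ cancels this drive.

In App.~\ref{app:dark} we prove that these states account for all the dark states of the finite array. \emph{For $L>\nu$, the eigenvectors of $H^{(1)}$ with real eigenvalue span a space of dimension}
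\begin{equation}\label{eq:count}
\mathcal N_{\rm dark}=(L-\nu)^2 .
\end{equation}
\emph{They all have zero energy, and the translates of $\chi$ that fit in the array are a basis of this space.}

On the infinite lattice, $\chi(\bk)$ vanishes only at $M=(\pi,\pi)$, so its translates span a dense subspace of the flat band. Because of this zero they cannot be orthonormalized into exponentially localized Wannier functions, which a Chern band does not admit.

\subsection{Quantum geometric tensor}

The projector $P=vv^\dagger/\|v\|^2$ is a smooth function of $\xi$ on the whole Riemann sphere. The map $\bk\mapsto\xi$ sends the interior of the zone bijectively onto the plane, preserving orientation, and sends the zone boundary to $\xi=\infty$. Its derivative in the metric of the sphere is bounded,
\begin{equation}\label{eq:lip}
\frac{|\partial_{k_j}\xi|}{1+|\xi|^2}=\frac{\mu\,(1+t_j^2)}{2(\mu^2+|w|^2)}\le\frac12\max(\mu,\mu^{-1}).
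\end{equation}
Hence $P(\bk)$ is Lipschitz continuous on the entire Brillouin torus, although $\mathcal H(\bk)$ diverges on the zone boundary. The Chern number is then a well-defined topological invariant. The quantum geometric tensor $\mathcal T_{ij}={\rm tr}(P\,\partial_iP\,\partial_jP)$ is bounded, and so are the metric $g_{ij}={\rm Re}\,\mathcal T_{ij}$ and the curvature $\Omega=2\,{\rm Im}\,\mathcal T_{xy}$.

By Stokes' theorem, the Berry flux through $|\xi|<\varrho$ is
\[
\oint\frac{{\rm Im}(v^\dagger dv)}{\|v\|^2}=2\pi\,\frac{\sum_{j=0}^\nu j\varrho^{2j}}{\sum_{j=0}^\nu\varrho^{2j}} .
\]
Letting $\varrho\to\infty$ we obtain, for every $J>0$,
\begin{equation}\label{eq:chern}
\mathcal C=\frac{1}{2\pi}\int_{\rm BZ}\Omega\,d^2k=\nu .
\end{equation}
Reversing the relative coupling phase gives $-\nu$. Omitting the second term of Eq.~\eqref{eq:dir} only shifts $w$ by a constant, which leaves Eqs.~\eqref{eq:gap}, \eqref{eq:count} and \eqref{eq:chern} unchanged.

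For $\nu=1$ the components are $g_{xy}=0$ and
\begin{equation}\label{eq:qgt}
g_{jj}=\frac{\mu^2(1+t_j^2)^2}{4(\mu^2+|w|^2)^2},\qquad \Omega=2\sqrt{g_{xx}g_{yy}} .
\end{equation}
In this case $P(\bk)$ coincides, up to a choice of basis, with the projector of Wahl \emph{et al.}~\cite{Wahl}, whose parameter $\lambda$ corresponds to $\mu=2(1-\lambda)/\lambda$. Equation~\eqref{eq:H1} provides a gapped parent Hamiltonian for it that is built from plain waveguide couplings.

The Lieb network behaves differently. The tensor computed in Ref.~\cite{Tecer} has trace $\{4[\cos^2(k_x/2)+\cos^2(k_y/2)]\}^{-1}$, which grows as $|\bk-M|^{-2}$ and is not integrable. Its projector is discontinuous at $M$ despite the gap, so the band is singular in the sense of Ref.~\cite{Rhim}.

\subsection{Largest attainable Chern number}

The construction is optimal in the number of emitters. \emph{Suppose that a Bragg network with $n$ emitters per cell has an exactly flat band that is nondegenerate throughout the interior of the zone. Then the Berry flux through every disk $t_x^2+t_y^2\le\varrho^2$ is at most $\pi(n-1)$ in modulus, and therefore}
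\begin{equation}\label{eq:bound}
|\mathcal C|\le\frac{n-1}{2}.
\end{equation}
No symmetry is assumed. The number of guides, the positions and phases of the emitters, and $\hat H_{\rm dir}$ are all arbitrary. The proof, given in App.~\ref{app:bound}, bounds the degree of the Bloch vector as a polynomial in $t_x,t_y$, and then bounds the flux by this degree. Equation~\eqref{eq:bloch} attains the bound with $n=2\nu+1$. In particular, three emitters per cell, as in the Lieb network, are necessary and sufficient for a flat Chern band.

\section{Interaction induced transport}\label{sec:int}

\subsection{Softcore photon interactions}

We now set $\nu=1$ and rename $A_0,B_1,A_1$ as $A,B,C$. The two species that carry the flat band have nonlinearities $U_A,U_C>0$, with ratio $r=U_A/U_C$. We write $\langle\cdot\rangle$ for the average over the zone, and $(f*f')(\bK)=\langle f(\bk)f'(\bK-\bk)\rangle$.

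\subsubsection{Two excitation spectrum}

For $U_\alpha\ll\Delta$ we project the interaction onto the flat band, a step justified below. The reduction to a small matrix follows Refs.~\cite{Torma,Herzog}. At total momentum $\bK$ the projected interaction is $\sum_{\alpha=A,C}U_\alpha|\phi_\alpha\rangle\langle\phi_\alpha|$, where
\[
\phi_\alpha(\bk)=P(\bk)|\alpha\rangle\otimes P(\bK-\bk)|\alpha\rangle
\]
is the projection of a doubly occupied $\alpha$ emitter. Its nonzero eigenvalues are those of the matrix $h_{\alpha\beta}=\sqrt{U_\alpha U_\beta}\,\langle\phi_\alpha|\phi_\beta\rangle$, and $\langle\phi_\alpha|\phi_\beta\rangle=P_{\alpha\beta}*P_{\alpha\beta}$. Define
\[
p=\frac{\mu^2}{\mu^2+|w|^2},\qquad f_j=\frac{\mu\,t_j}{\mu^2+|w|^2}.
\]
Then $P_{AA}=p$, $P_{CC}=1-p$ and $P_{CA}=-(f_x+if_y)$, so that
\begin{equation}\label{eq:h}
h(\bK)=\begin{pmatrix}U_AS&\sqrt{U_AU_C}\,F^*\\ \sqrt{U_AU_C}\,F&U_C(S+1-2\langle p\rangle)\end{pmatrix},
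\end{equation}
with $S=p*p>0$ and $F=(f_x+if_y)*(f_x+if_y)$.

An eigenvector $u$ of $h$ gives the pair state $\sum_\alpha\sqrt{U_\alpha}\,u_\alpha\phi_\alpha$, which is normalizable in the relative coordinate. In App.~\ref{app:pair} we show that $\phi_A$ and $\phi_C$ are linearly independent for every $\bK$. There are thus exactly two bound-pair bands, $\epsilon^{(2)}_+\ge\epsilon^{(2)}_->0$, above the unbound pairs at zero energy. The map from $u$ to the pair state is injective, continuous and periodic in $\bK$, so the pair bands have the same Chern numbers as the bands of $h$.

The main step, also in App.~\ref{app:pair}, is to locate the zeros of $F$. \emph{For every $\mu>0$, $F$ vanishes only at $\Gamma=(0,0)$ and at $M$, with winding numbers $+2$ and $-2$.} The difference of the diagonal entries of $h$ is $U_CS(\bK)(r-r_{\bK})$, where
\begin{equation}\label{eq:rK}
r_{\bK}=1+\frac{1-2\langle p\rangle}{S(\bK)}>0 .
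\end{equation}
The two bands therefore touch only if $r=r_\Gamma$ or $r=r_M$. Otherwise the Chern number of the upper band is the sum of the windings of $F$ over the zeros at which $h_{AA}>h_{CC}$, which gives
\begin{equation}\label{eq:pairC}
\mathcal C^{(2)}_\pm=\pm\big[{\rm sgn}(r-r_\Gamma)-{\rm sgn}(r-r_M)\big].
\end{equation}
The pairs have Chern numbers of modulus two precisely when $r$ lies between $r_\Gamma$ and $r_M$. We have $S(\Gamma)>S(M)$, and $\langle p\rangle$ increases strictly with $\mu$. The window is thus nonempty for all $\mu$ except the single value at which $\langle p\rangle=1/2$. For $J=\gamma/2$ we obtain
\begin{equation}\label{eq:window}
r_\Gamma=4,\qquad r_M\ge 46-\frac{120}{\pi}>7.8 ,
\end{equation}
so any ratio $4<U_A/U_C\le7.8$ yields topological pairs.

Chern bands of bound pairs are known in the Haldane-Hubbard model, where they were characterized at strong coupling~\cite{Salerno,Iskin}, and they have been studied in models of fractional Chern insulators~\cite{Okuma}. Equation~\eqref{eq:pairC} gives the full phase diagram at weak coupling, for pairs whose constituents are dark and immobile.

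\subsubsection{Dynamics}

The projection needs some care. A state with one photon in the upper band and one in the lower band can have zero total energy, so no gap protects the pairs in the two-excitation sector. Nevertheless, the projected dynamics is exact in the softcore limit.

On the infinite lattice, write the two-excitation Hamiltonian as $H_0+UV$, with the ratios $U_\alpha/U$ fixed. Let $\mathcal P=P\otimes P$. In App.~\ref{app:limit} we prove that, for every normalizable $\psi=\mathcal P\psi$,
\begin{equation}\label{eq:limit}
\lim_{U\to0}\big\|e^{-i(H_0+UV)\tau/U}\psi-e^{-i\mathcal PV\mathcal P\tau}\psi\big\|=0 ,
\end{equation}
uniformly on bounded intervals of $\tau=Ut$. Pair wave packets thus propagate according to Eq.~\eqref{eq:h} on the time scale $1/U$. We do not claim an infinite lifetime at nonzero $U$.

Since $P$ is Lipschitz, $h(\bK)$ is twice continuously differentiable. Since $F$ is even, $F=O(K^2)$ near $\Gamma$. For $r\ne r_\Gamma$ the inverse masses of the two branches at $\Gamma$ are then set by the diagonal entries,
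\begin{equation}\label{eq:mass}
\frac{1}{m_\alpha}=-U_\alpha\big\langle(\partial_{k_x}p)^2\big\rangle,\qquad
0<\frac{1}{|m_\alpha|}\le U_\alpha\langle g_{xx}\rangle .
\end{equation}
The upper bound follows from $(\partial_{k_x}p)^2\le g_{xx}$, which holds for any two-component Bloch vector.

The same reduction answers the question on the pair mass raised in Ref.~\cite{Tecer}. For the Lieb network with uniform $U$, in the isolated-band approximation, we find in App.~\ref{app:lieb} that the upper pair branch is
\begin{equation}\label{eq:log}
\epsilon^{(2)}_+(\bK)=\frac U2-\frac{U}{8\pi}K^2\ln\frac1K+O(UK^2).
\end{equation}
The coefficient of $K^2$ is the integral of the quantum metric, cut off at a distance $K$ from $M$. The relation between inverse mass and metric~\cite{Torma,Herzog} thus survives, but both sides diverge, and this branch has no finite nonzero mass at $\Gamma$.

\subsection{Two level atom limit}

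For any $\nu$, consider a product of CLS on disjoint blocks of cells. Each factor is annihilated by the quadratic part of Eq.~\eqref{eq:Heff} and by all jump operators, and no emitter is doubly occupied. The product is therefore an exact dark state for arbitrary $U_i$. This includes two-level atoms, whose Hamiltonian is the restriction to states without double occupancy.

This is the familiar localized-magnon construction~\cite{Schulenburg,Motruk}, which Eq.~\eqref{eq:CLS} makes available in an isolated Chern band. It gives stationary states of the master equation with any number of excitations up to $\lfloor L/(\nu+1)\rfloor^2$. For $\nu=1$ this corresponds to quarter filling of the band.

\section{Conclusion}\label{sec:concl}

We have shown that waveguide-mediated couplings can produce a band that is at once exactly flat, gapped, compactly localized and topological. Every Chern number is attainable, and $2|\mathcal C|+1$ is the smallest number of emitters per cell that achieves it. For $\mathcal C=1$ the bound pairs have finite masses and form Chern bands in an explicit range of nonlinearities.

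Compared with the Lieb network, the simplest case needs two new ingredients: a direct coupling inside each cell and a fixed phase between the couplings to the two guides. In superconducting circuits, parametric modulation has been used to imprint phases both on direct couplings~\cite{Roushan} and on couplings to a waveguide~\cite{Joshi}.

All our results hold within the Markovian model~\eqref{eq:Heff}, which requires $\gamma,J\ll c/(Ld)$, with $c$ the photon velocity. It is the instantaneous exchange in this model that removes the finite-range hypothesis of the no-go theorem. With retardation included, we do not claim that the gap survives in the immediate neighborhood of $M$. Moreover, the Hermitian part of $H^{(1)}$ has no edge branch crossing the gap, so the Chern number should be sought in the bulk. Whether the dark band supports fractional Chern states above quarter filling remains open.

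\appendix

\section{Dark states of the open array}\label{app:dark}

Let $H^{(1)}\psi=E\psi$ with $E$ real and $\psi\neq0$. The matrices $\Pi_x$ and $\Pi_y$ are positive semidefinite. The imaginary part of $\langle\psi|H^{(1)}|\psi\rangle$ therefore gives $\Pi_x\psi_\alpha=\Pi_y\psi_\alpha=0$ for all $\alpha\neq A_\nu$. These conditions say that the polynomial $\psi_\alpha$ vanishes at $z_x=-1$ and at $z_y=-1$, that is, $D$ divides $\psi_\alpha$.

Along every row and every column, such a component is a combination of the dimers in Eq.~\eqref{eq:dimer}. Hence $\mathsf T_x$ and $\mathsf T_y$ act on it exactly as multiplication by $t_x$ and $t_y$. Since $\mathsf W$ and $\mathsf W^\dagger$ never act on $\psi_{A_\nu}$, we obtain $\mathcal H(\bk)\psi(\bk)=E\psi(\bk)$ throughout the interior of the zone.

A nonzero polynomial is nonzero for almost every $\bk$, while all the bands~\eqref{eq:bands} diverge at the zone boundary. Thus $E=0$, and Eq.~\eqref{eq:v} gives
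\[
\psi_{B_j}=0,\qquad (\mu D)^j\psi_{A_j}=(-N)^j\psi_{A_0}.
\]
We have $N(-1,z_y)=-2i(1+z_y)$ and $N(z_x,-1)=2(1+z_x)$, so $N$ and $D$ are coprime. The equation for $j=\nu$ then forces $D^\nu$ to divide $\psi_{A_0}$. It follows that $\psi=f\chi$, where $f$ is a polynomial of degree at most $L-1-\nu$ in each variable.

Conversely, every such $f\chi$ fits in the array, has all components other than $A_\nu$ divisible by $D$, and is annihilated by $H^{(1)}$. The monomials of $f$ give the translates of $\chi$, which proves Eq.~\eqref{eq:count}.

The same observation controls the thermodynamic limit. On finitely supported states whose components are divisible by $D$, $H^{(1)}$ agrees with $\mathcal H$ once the array contains the support. These states form a core for $\mathcal H$. Indeed, $D\mathcal H$ is bounded, so they approximate in graph norm every state supported away from the zone boundary. By the Trotter-Kato theorem~\cite{Kato}, convergence of the generators on a core implies strong convergence of the contraction semigroups. Thus $e^{-iH^{(1)}t}\to e^{-i\mathcal Ht}$ strongly as the array grows in all directions. Tensor products and the Dyson series extend this to two excitations with finite $U_i$.

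\section{Bound on the Chern number}\label{app:bound}

Absorb the energy of the flat band into $h_0$. Then $\mathcal H$ in Eq.~\eqref{eq:pencil} has a one-dimensional kernel for all real $(t_x,t_y)$. Its adjugate ${\rm adj}\,\mathcal H$ is a polynomial matrix of total degree at most $n-1$. At real arguments it is a nonzero real multiple of the projector onto the kernel.

\emph{Degree of the Bloch vector.} Take a nonzero column of the adjugate and divide it by the greatest common divisor of its entries. Call the result $v$, and let $\delta$ be its total degree. Every column is a rational multiple of $v$. Since the entries of $v$ have no common factor, unique factorization in $\mathbb C[t_x,t_y]$ makes these multiples polynomial, so ${\rm adj}\,\mathcal H=v\,s^T$ for a polynomial vector $s$.

Let a bar denote complex conjugation of the coefficients. Hermiticity gives $v\,s^T=\bar s\,\bar v^T$, and the same argument yields $s=q\,\bar v$ for a polynomial $q$. Therefore
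\[
{\rm adj}\,\mathcal H=q\,v\,\bar v^T .
\]
The diagonal entries show that $2\delta\le n-1$. Since the adjugate does not vanish at real arguments, neither does $v$.

\emph{Flux.} The vector $v$ is thus a smooth gauge on the whole plane. With $(t_x,t_y)=\varrho(\cos\theta,\sin\theta)$, the flux through the disk is
\[
\Phi=\int_0^{2\pi}d\theta\,\frac{{\rm Im}(v^\dagger\partial_\theta v)}{\|v\|^2}.
\]
On this circle, $\mathbf f=e^{i\delta\theta}v$ is a polynomial in $\zeta=e^{i\theta}$ of degree at most $2\delta$, with no zero on $|\zeta|=1$. Define
\[
\Lambda(\sigma)=\int_0^{2\pi}\frac{d\theta}{2\pi}\ln\|\mathbf f(e^{\sigma+i\theta})\| .
\]
Because $\ln\|\mathbf f\|$ is subharmonic, $\Lambda$ is convex. Its slope as $\sigma\to-\infty$ is the order of vanishing of $\mathbf f$ at the origin, and its slope as $\sigma\to+\infty$ is the degree of $\mathbf f$. Hence $0\le\Lambda'(0)\le2\delta$. The Cauchy-Riemann relation $\partial_\theta\mathbf f=i\partial_\sigma\mathbf f$ gives
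\[
\Lambda'(0)=\int_0^{2\pi}\frac{d\theta}{2\pi}\frac{{\rm Im}(\mathbf f^\dagger\partial_\theta\mathbf f)}{\|\mathbf f\|^2}=\delta+\frac{\Phi}{2\pi}.
\]
We conclude that $|\Phi|\le2\pi\delta\le\pi(n-1)$. Letting $\varrho\to\infty$ proves Eq.~\eqref{eq:bound}.

\section{Topology of the pair bands}\label{app:pair}

\emph{Linear independence.} As functions of $\bk$, the two pair states satisfy $\phi_C=\mu^{-2}[w(\bk)w(\bK-\bk)]^*\phi_A$. Choose $k_y\neq\pi$ with $K_y-k_y\ne0,\pi$, and let $k_x\to\pi$. Then $|w(\bk)|$ diverges, while $|w(\bK-\bk)|$ stays bounded away from zero. The ratio is not constant, so $h(\bK)$ is positive definite.

\emph{Symmetries.} The real part ${\rm Re}\,F=f_x*f_x-f_y*f_y$ is even in each component of $\bK$ and odd under their exchange. The imaginary part ${\rm Im}\,F=2f_x*f_y$ is odd in each component. Hence $F(\Gamma)=F(M)=0$, and $F$ is real on the boundary of the square $[0,\pi]^2$. It suffices to study this square.

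\emph{Interior of the square.} For $s>0$ let $e_s(k)=e^{-s\tan^2(k/2)}$ and $o_s(k)=\tan(k/2)\,e_s(k)$. Then
\[
f_x=\mu\int_0^\infty ds\,e^{-s\mu^2}o_s(k_x)\,e_s(k_y),
\]
and similarly for $f_y$. For $0<K<\pi$, the one-dimensional convolution obeys
\begin{equation}\label{eq:pos}
(o_s*e_{s'})(K)=\int_0^\pi\frac{dk}{2\pi}\,o_s(k)\big[e_{s'}(K-k)-e_{s'}(K+k)\big]>0 .
\end{equation}
This holds because $e_{s'}(k)$ increases strictly with $\cos k$, and $\cos(K-k)>\cos(K+k)$. Now ${\rm Im}\,F$ is the integral of $2(o_s*e_{s'})(K_x)\,(e_s*o_{s'})(K_y)$ against the positive weight $\mu^2e^{-(s+s')\mu^2}ds\,ds'$. Therefore ${\rm Im}\,F>0$ in the open square.

\emph{The edge $K_x=\pi$.} With the same weight, ${\rm Re}\,F$ is the integral of
\[
(o_s*o_{s'})(K_x)(e_s*e_{s'})(K_y)-(K_x\leftrightarrow K_y).
\]
If $k_1+k_2=K$ and $t_i=\tan(k_i/2)$, the addition formula reads $1-t_1t_2=(t_1+t_2)\cot(K/2)$. It implies
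\[
e_s*e_{s'}-o_s*o_{s'}=\cot(K/2)\,(o_s*e_{s'}+e_s*o_{s'}).
\]
This difference vanishes at $K=\pi$, and by Eq.~\eqref{eq:pos} it is positive for $0<K<\pi$. At $K_x=\pi$ the integrand equals $(e_s*e_{s'})(\pi)$ times this difference at $K_y$. Hence $F(\pi,K_y)>0$ for $0<K_y<\pi$.

\emph{The edge $K_y=0$.} At fixed $k_y$, set $\kappa=\sqrt{\mu^2+t_y^2}$, $a(k_x)=1/(\kappa^2+t_x^2)$ and $b=t_xa$. With $\zeta=e^{ik_x}$,
\[
\kappa a+ib=\frac{1}{\kappa-it_x}=\frac{1+\zeta}{\kappa+1+(\kappa-1)\zeta},
\]
which is analytic in the closed unit disk and so has no negative Fourier modes. Since $a$ is even and $b$ is odd, their Fourier coefficients satisfy $b_0=0$, $a_0=1/[\kappa(\kappa+1)]$ and $b_l^2=-\kappa^2a_l^2$ for $l\ne0$. At $K_y=0$ the two photons have opposite $t_y$, and we obtain
\begin{align*}
F(K_x,0)&=\mu^2\Big\langle\sum_l(b_l^2+t_y^2a_l^2)e^{ilK_x}\Big\rangle\\
&=\mu^2\big\langle(\kappa+1)^{-2}\big\rangle-S(K_x,0).
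\end{align*}
Since $F(\Gamma)=0$, this gives
\begin{equation}\label{eq:SG}
S(\Gamma)=\mu^2\big\langle(\kappa+1)^{-2}\big\rangle
\end{equation}
and $F(K_x,0)=S(\Gamma)-S(K_x,0)$. The function $p$ is even and has its only maximum at $\Gamma$. Hence, for every $\bK\ne\Gamma$,
\[
S(\Gamma)-S(\bK)=\tfrac12\big\langle[p(\bk)-p(\bk-\bK)]^2\big\rangle>0 .
\]
In particular $F(K_x,0)>0$ for $0<K_x\le\pi$.

\emph{Winding numbers.} By the exchange symmetry, $F<0$ on the other two edges, apart from $\Gamma$ and $M$. These two points are therefore the only zeros. On a small counterclockwise circle around $\Gamma$, $F$ is positive on the $K_x$ axis and negative on the $K_y$ axis. Its imaginary part has signs $+,-,+,-$ in the four quadrants, so the winding number is $+2$. The windings on a torus add up to zero, which gives $-2$ at $M$.

\emph{The case $\mu=1$.} Here $\kappa=1/c$ with $c=\cos(k_y/2)$. Elementary integration gives $\langle c\rangle=\langle(1+c)^{-1}\rangle=2/\pi$ and $\langle(1+c)^{-2}\rangle=4/(3\pi)$. Using $\langle p\rangle=\langle a_0\rangle$ and Eq.~\eqref{eq:SG},
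\begin{align*}
\langle p\rangle&=\Big\langle\frac{c^2}{1+c}\Big\rangle=\frac4\pi-1,\\
S(\Gamma)&=\Big\langle\frac{c^2}{(1+c)^2}\Big\rangle=1-\frac{8}{3\pi}.
\end{align*}
Thus $1-2\langle p\rangle=3-8/\pi=3S(\Gamma)$, and $r_\Gamma=4$. At $\bK=M$ the second photon has $t_j\to1/t_j$, and
\begin{align*}
&(1+t_x^2+t_y^2)(1+t_x^{-2}+t_y^{-2})\\
&\qquad\ge7+t_x^2+t_x^{-2}=9+4\cot^2k_x .
\end{align*}
Hence $S(M)\le\langle(9+4\cot^2k_x)^{-1}\rangle=1/15$, and $r_M\ge1+15(3-8/\pi)$. This proves Eq.~\eqref{eq:window}.

\section{Softcore limit}\label{app:limit}

We adapt a standard averaging argument (see, e.g., Ref.~\cite{Burgarth}). The operator $H_0$ is self-adjoint and $V$ is bounded. Two photons that are not both in the flat band have zero total energy only if $|w(\bk_1)|=|w(\bk_2)|$, which is a set of measure zero. Hence $\mathcal P$ is the projector onto the kernel of $H_0$.

For $\varepsilon>0$, let $\mathcal Q_\varepsilon$ and $\mathcal R_\varepsilon$ be the spectral projectors of $H_0$ onto $|E|>\varepsilon$ and $0<|E|\le\varepsilon$. Set
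\[
\psi(\tau)=e^{-i\mathcal PV\mathcal P\tau}\psi,\qquad
\tilde\psi=\psi(\tau)-UH_0^{-1}\mathcal Q_\varepsilon V\psi(\tau).
\]
Using $\mathcal P+\mathcal Q_\varepsilon+\mathcal R_\varepsilon=1$, we find
\[
\Big(i\partial_\tau-\frac{H_0}{U}-V\Big)\tilde\psi=-\mathcal R_\varepsilon V\psi(\tau)+O(U/\varepsilon),
\]
and also $\|\tilde\psi-\psi(\tau)\|=O(U/\varepsilon)$. By Duhamel's formula, for $0\le\tau\le\tau_0$ the norm in Eq.~\eqref{eq:limit} is at most
\[
\int_0^{\tau_0}\|\mathcal R_\varepsilon V\psi(\tau)\|\,d\tau+O\big((1+\tau_0)U/\varepsilon\big).
\]
We let $U\to0$ first and then $\varepsilon\to0$. Since $\mathcal R_\varepsilon\to0$ strongly, the integral vanishes by dominated convergence.

\section{Pair dispersion in the Lieb network}\label{app:lieb}

On the two edge sites, the flat-band vector of Ref.~\cite{Tecer} is proportional to $(-e^{-ik_x/2}\cos\frac{k_x}{2},\,e^{-ik_y/2}\cos\frac{k_y}{2})$. The phase factors change the pair matrix only by a diagonal unitary. Set $\bq=\bk-M$, and let $\hat{\mathbf n}(\bq)$ be the unit vector along $(\sin\frac{q_x}{2},\sin\frac{q_y}{2})$, with polar angle $\vartheta(\bq)$. Then
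\[
h_{\alpha\beta}=U\big\langle \hat n_\alpha(\bq)\hat n_\beta(\bq)\,\hat n_\alpha(\bq-\bK)\hat n_\beta(\bq-\bK)\big\rangle .
\]
The diagonal entries are equal, because $\hat n_y^2=1-\hat n_x^2$ and $\langle\hat n_x^2\rangle=1/2$. Near $\Gamma$ the off-diagonal entry is positive. The upper eigenvalue is therefore $\frac12\sum_{\alpha\beta}h_{\alpha\beta}$, that is,
\[
\epsilon^{(2)}_+=\frac U2-\frac U2\big\langle\sin^2[\vartheta(\bq)-\vartheta(\bq-\bK)]\big\rangle .
\]
The region $q\le2K$ contributes $O(K^2)$ to the average. Outside it, $\nabla\vartheta=(-q_y,q_x)/q^2+O(q)$, and the second derivatives of $\vartheta$ are $O(q^{-2})$. The integrand is then $(\bK\cdot\nabla\vartheta)^2+O(K^3/q^3)$, and the error integrates to $O(K^2)$. The leading term is $\sum_{ij}g_{ij}K_iK_j$, with $g_{ij}=\partial_i\vartheta\,\partial_j\vartheta$ the quantum metric of $\hat{\mathbf n}$. Up to $O(K^2)$, its average is
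\[
\int_{2K<q<1}\frac{d^2q}{4\pi^2}\frac{(\bK\times\bq)^2}{q^4}=\frac{K^2}{4\pi}\ln\frac{1}{2K},
\]
which proves Eq.~\eqref{eq:log}.

\end{document}
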